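\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The sharp phase transition of the hierarchical spin-glass on the Nishimori line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Ising spin-glasses on the Nishimori line whose Gaussian couplings have mean and variance of order $\|x-y\|^{-d-\alpha}$, with $0<\alpha<d$. On Dyson's hierarchical lattice we prove that the phase transition is sharp. At every point below the threshold for spontaneous magnetization the susceptibility is finite, correlations decay like the coupling and the overlap obeys a central limit theorem. The result covers every $\alpha$ and involves no small parameter. On $\mathbb{Z}^d$ we prove a strict infrared bound throughout the paramagnetic phase. The proofs use no inequality of FKG, GHS or BK type.
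\end{abstract}

\textbf{keywords}: Hierarchical spin glass, Nishimori line, sharpness, infrared bound

\section{Introduction}
This paper concerns the phase transition on the Nishimori line \cite{Nishimori} when the interaction decays with the distance. For finitely many species of macroscopic size, Alberici, Camilli, Contucci and Mingione \cite{ACCM} obtained a replica symmetric variational principle under an ellipticity condition, which was later removed \cite{DBM,CMX}. In their solution a single spectral condition decides both whether the paramagnetic state is linearly stable and whether the system is magnetized. We ask if this survives when the species are nested on infinitely many scales, so that fluctuations matter and there is no variational formula. Does the susceptibility stay finite until the magnetization appears, or can there be an intermediate phase?

The absence of an intermediate phase is called \emph{sharpness}. It is a basic theorem for percolation and ferromagnets \cite{AB,ABF,DCT,DRT}, whose proofs depend on positive association, on the GHS or BK inequalities, or on the exploration of clusters. None of these tools is known for frustrated couplings. On the Nishimori line one has the monotonicity of \cite{MNC}, disorder at weak coupling by comparison with percolation \cite{ABx,PW}, and order at strong coupling \cite{AMMSS,GS,OO}. These results leave a window of couplings undecided. Hierarchical and power-law spin-glasses \cite{Dyson,KAS,FJP} are the usual test of mean field theory in finite dimension, with critical behaviour expected to be of mean field type only for $\alpha<d/3$. For centered couplings their low temperature phase was recently studied in \cite{LR1,LR2}.

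Our main result, Theorem \ref{main} in Section \ref{sec4}, closes the window on the hierarchical lattice for all $0<\alpha<d$. Theorem \ref{infrared} holds on $\mathbb{Z}^d$ as well. It states that below the critical point the two-point function summed over a ball of radius $R$ is $o(R^\alpha)$, where $R^\alpha$ is the order predicted at a long-range critical point. We do not prove sharpness on $\mathbb{Z}^d$, and we do not compute critical exponents.

The proof has four steps, each with an ancestor in the literature.
\begin{itemize}
\item The magnetization is bounded by a power of the field. We combine the concentration produced by a small field \cite{Montanari} with an Aizenman--Kesten--Newman estimate \cite{AKN} applied to long bonds. The use of long bonds and the exponents come from Hutchcroft's work on percolation \cite{H1,H2,H3}.
\item Any decrease of the coupling improves this bound by an arbitrarily large factor. This is a sharp threshold statement in the spirit of \cite{KKL,SS}. We derive it from the gauge symmetry of the Hermite coefficients of the local magnetization.
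\item Hypercontractivity and its reverse form turn a bound on the magnetization into Gaussian tails for the overlap. A related use of the reverse inequality appears in \cite{LHV}.
\item A version of Lata\l a's argument \cite[Section 1.4]{Talagrand} carries these tails from one scale to all larger ones. Only this step needs the hierarchical geometry.
\end{itemize}

Section \ref{sec2} introduces the model and the Nishimori identities. Section \ref{sec3} contains the first three steps and Section \ref{sec4} the two theorems. The conclusions give the inferential reading of the results and the questions left open. Appendix \ref{appA} proves a lemma on correlations of distant sets.

\section{Definitions and basic properties}\label{sec2}
Fix integers $d\geq1$, $L\geq2$ and a real number $0<\alpha<d$. Set
\begin{equation}
a:=\frac{\alpha}{d},\qquad \kappa:=\frac{1-a}{1+a}=\frac{d-\alpha}{d+\alpha},\qquad b:=L^d,\qquad N_k:=b^k .
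\end{equation}
We treat two lattices together.

The \emph{hierarchical lattice} is the group $\mathbb{H}=\bigoplus_{i\geq1}(\mathbb{Z}/L\mathbb{Z})^d$. For $x\neq0$ we put $\|x\|=L^k$, where $k$ is the index of the last non-zero coordinate of $x$, and $\|0\|=0$. The block $B_k=\{\|x\|\leq L^k\}$ is a subgroup, and the finite volumes are $\Lambda_n=B_n$.

On the \emph{Euclidean lattice} $\mathbb{Z}^d$ we use the sup norm. The finite volumes are the tori $\Lambda_n=(\mathbb{Z}/L^n\mathbb{Z})^d$ and the blocks are $B_k=\{1,\dots,L^k\}^d$. In both cases $B_k$ has $N_k$ sites and diameter at most $L^k$.

The kernel $J$ is an even function with $J(0)=0$ and
\begin{equation}\label{kernel}
c_J\|x\|^{-d-\alpha}\leq J(x)\leq C_J\|x\|^{-d-\alpha}\quad(x\neq0),\qquad |J|:=\sum_xJ(x)<\infty .
\end{equation}
On $\mathbb{H}$ we assume that it depends only on $\|x\|$. On a torus we use its periodization, again denoted by $J$. Thus $J(x-y)\geq c_JN_k^{-1-a}$ for distinct $x,y\in B_k$.

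A \emph{bond} $e$ is a subset of $\Lambda_n$ with one or two elements. For $A\subset\Lambda_n$ and $\sigma\in\{-1,1\}^{\Lambda_n}$ write $\sigma_A=\prod_{x\in A}\sigma_x$. Given strengths $t_e\geq0$ and independent standard Gaussians $Z_e$, the Hamiltonian is
\begin{equation}\label{H}
H(\sigma):=-\sum_eY_e\sigma_e,\qquad Y_e:=t_e+\sqrt{t_e}\,Z_e .
\end{equation}
The equality of mean and variance is the Nishimori condition. Unless otherwise stated
\begin{equation}
t_{\{x,y\}}=\beta J(x-y),\qquad t_{\{x\}}=h .
\end{equation}
On $\mathbb{H}$ this is a multi-species model in the sense of \cite{ACCM}, with the cosets of $B_1$ as species. Here their size is fixed and their number diverges.

We write $\av{\cdot}$ for the Gibbs expectation, also over several independent replicas, and
\begin{equation}
P:=\E\log\sum_\sigma e^{-H(\sigma)},\qquad G(A):=\E\av{\sigma_A},\qquad G(x,y):=\E\av{\sigma_x\sigma_y}.
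\end{equation}
Subscripts indicate parameters when needed. The overlap of two replicas on a block is $Q_B=\sum_{x\in B}\sigma^1_x\sigma^2_x$.

\begin{definition}
The magnetization, the spontaneous magnetization and the critical point are
\begin{gather*}
M_n(\beta,h):=G(\{0\})\ \text{ in }\Lambda_n,\qquad M(\beta,h):=\limsup_{n\to\infty}M_n(\beta,h),\\
m(\beta):=\lim_{h\downarrow0}M(\beta,h),\qquad \beta_c:=\sup\{\beta\geq0:\ m(\beta)=0\}.
\end{gather*}
\end{definition}

\subsection{Nishimori identities and correlation inequalities}
For arbitrary strengths one has \cite{Nishimori,MNC}
\begin{equation}\label{NI}
G(A)=\E\av{\sigma_A}^2,\quad \frac{\partial P}{\partial t_e}=\frac{1+G(e)}{2},\quad
\frac{\partial G(A)}{\partial t_e}=\E\big(\av{\sigma_A\sigma_e}-\av{\sigma_A}\av{\sigma_e}\big)^2 .
\end{equation}
Hence every $G(A)$ increases with every strength. The same holds for $\E\av{Q_B^p}$, which is a combination of the $G(A)$ with non-negative coefficients. Define
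\begin{equation}\label{f}
f_n(\beta,h):=\frac{P(\beta,h)-P(\beta,0)}{|\Lambda_n|}-\frac h2 .
\end{equation}
By \eqref{NI} and translation invariance,
\begin{equation}\label{df}
f_n=\frac12\int_0^hM_n(\beta,h')\,dh',\qquad
\partial_\beta f_n=\frac14\sum_yJ(y)\big[G_{\beta,h}(0,y)-G_{\beta,0}(0,y)\big].
\end{equation}
The terms of the last sum are non-negative, so
\begin{equation}\label{AKN}
\sum_{x,y\in B_k}\big[G_{\beta,h}(x,y)-G_{\beta,0}(x,y)\big]\leq\frac4{c_J}N_k^{2+a}\,\partial_\beta f_n(\beta,h).
\end{equation}

We also use the \emph{planted picture}, in which $\sigma^*$ is uniform and $Y_e=t_e\sigma^*_e+\sqrt{t_e}Z_e$. Then $\av\cdot$ is the law of $\sigma^*$ given $Y$, and \eqref{H} is the case $\sigma^*\equiv1$. We say that a function $u$ of the couplings has \emph{charge} $A$ if $u((s_ey_e)_e)=s_Au(y)$ for all $s\in\{-1,1\}^{\Lambda_n}$. For example $\av{\sigma_A}$ has charge $A$. Functions of empty charge have the same law in the two pictures. Let
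\[
\varphi(s):=\E\tanh(s+\sqrt sZ)=\E\tanh^2(s+\sqrt sZ).
\]
This function is increasing, is at most $s$, and is asymptotic to $s$ as $s\downarrow0$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $u$ has charge $A$, then $(\E u)^2\leq G(A)\,\E u^2$ under \eqref{H}.
\item If $t\leq t'$, the two planted models can be coupled so that, for all $A$,
$\E(\av{\sigma_A}_{t'}-\av{\sigma_A}_t)^2=G_{t'}(A)-G_t(A)$.
\item If $t'$ is obtained by adding $s$ to $t_e$, then $G_{t'}(A\triangle e)\geq\varphi(s)G_t(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1.} The mean of $u$ under \eqref{H} equals the planted mean of $\sigma^*_Au$, hence that of $\av{\sigma_A}u$. Apply the Cauchy--Schwarz inequality.

\emph{2.} Take $Y_e=(t_e/t'_e)Y'_e+\sqrt{t_e(1-t_e/t'_e)}\,W_e$ with new standard Gaussians $W_e$. Then $\av{\sigma_A}_t=\E[\av{\sigma_A}_{t'}|Y]$, and the claim is Pythagoras' theorem.

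\emph{3.} Realize the increase by a second, independent coupling $\tilde Y_e$ of strength $s$. Apply the first point to $u=\av{\sigma_A}_t\tanh\tilde Y_e$, for which $\E u=\E u^2=\varphi(s)G_t(A)$.
\end{proof}

\section{Response to a field and overlap fluctuations}\label{sec3}
Everything in this section holds on both lattices.

\begin{proposition}[Isotherm bound]\label{isotherm}
We have $\beta_c<\infty$, and there is $C$ such that
\begin{equation}
M(\beta,h)\leq\frac{C\,h^\kappa}{(\beta_c-\beta)^2}\qquad\text{for all }\beta<\beta_c,\ h>0 .
\end{equation}
\end{proposition}
\begin{proof}
Fix a block $B=B_k$ with $N=N_k$ sites and two fields $h_1<h_2$, coupled as in Lemma \ref{basic}. For $i=1,2$ let $\mathbf m_i=(\av{\sigma_x}_{h_i})_{x\in B}$ and $S_i=(\av{\sigma_x\sigma_y}_{h_i})_{x,y\in B}$, and let $\Gamma_i=S_i-\mathbf m_i\mathbf m_i^T$. The Hilbert--Schmidt norm of $\mathbf m_i\mathbf m_i^T$ is $|\mathbf m_i|^2$. By the triangle inequality,
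\[
|\mathbf m_2|^2-|\mathbf m_1|^2\leq\|S_2-S_1\|_{HS}+\|\Gamma_1\|_{HS}+\|\Gamma_2\|_{HS}.
\]
By \eqref{NI}, $\E|\mathbf m_i|^2=NM_n(\beta,h_i)$ and $\E\|\Gamma_i\|_{HS}^2\leq N\partial_hM_n(\beta,h_i)$. Lemma \ref{basic} and monotonicity bound $\E\|S_2-S_1\|^2_{HS}$ by the left side of \eqref{AKN} at $h=h_2$. Therefore
\begin{equation}\label{increment}
M_n(\beta,h_2)-M_n(\beta,h_1)\leq2\sqrt{\frac{N^a\,\partial_\beta f_n(\beta,h_2)}{c_J}}+\sum_{i=1,2}\sqrt{\frac{\partial_hM_n(\beta,h_i)}{N}} .
\end{equation}

We may assume $\beta_c>0$. Take a finite $\bar\beta\in(0,\beta_c]$ and the probability density $\omega(\beta)=2(\bar\beta-\beta)/\bar\beta^2$ on $[0,\bar\beta]$. Put $u_n(h)=\int\omega M_n(\beta,h)\,d\beta$. The Cauchy--Schwarz inequality, an integration by parts and the bound $0\leq f_n\leq hM_n/2$ give
\[
\Big(\int\omega\sqrt{\partial_\beta f_n}\Big)^2\leq\frac2{\bar\beta}\int(\bar\beta-\beta)\,\omega\,\partial_\beta f_n\leq\frac4{\bar\beta}\int\omega f_n\leq\frac{2h\,u_n(h)}{\bar\beta}.
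\]
Integrate \eqref{increment} against $\omega$, then average over $h_1\in[h/4,h/2]$ and $h_2\in[h,2h]$. Jensen's inequality and the monotonicity of $u_n$ yield
\begin{equation}
u_n(h)-u_n(h/2)\leq\sqrt{u_n(2h)}\left(4\sqrt{\frac{hN^a}{c_J\bar\beta}}+\frac3{\sqrt{hN}}\right).
\end{equation}
For $h\leq\bar\beta^{1/2}$ choose $k$ with $N_k\leq(\bar\beta/h^2)^{1/(1+a)}<N_{k+1}$. The bracket is then at most a constant times $\sqrt{\theta(h)}$, where $\theta(h):=h^\kappa\bar\beta^{-1/(1+a)}$.

Let $u=\limsup_nu_n$. Since $m=0$ on $[0,\bar\beta)$, Fatou's lemma and dominated convergence give $u(0+)=0$. Summing the increments at $h,h/2,h/4,\dots$ we find
\begin{equation}\label{selfbound}
u(h)\leq C_0\sqrt{u(2h)\,\theta(h)}\qquad(h\leq\bar\beta^{1/2}),
\end{equation}
with $C_0$ independent of $\bar\beta$. If $\bar\beta\geq1$, the choice $h=1$ gives $\varphi(1)\leq u(1)\leq C_0\bar\beta^{-1/(2+2a)}$. So $\bar\beta$ is bounded and $\beta_c<\infty$.

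Now take $\bar\beta=\beta_c$. The ratio $r=u/\theta$ is bounded for $h>\bar\beta^{1/2}$, and for smaller $h$ it satisfies $r(h)\leq C_0\sqrt{2r(2h)}$. By induction over dyadic ranges it is bounded on $(0,\infty)$. Finally, monotonicity in $\beta$ gives $u_n(h)\geq M_n(\beta,h)(\beta_c-\beta)^2/\beta_c^2$.
\end{proof}

The next lemma says that in the paramagnetic phase a bounded set can have a sizeable correlation only if its points pair up locally. The \emph{$\ell$-clusters} of a set are its connected components when points at distance at most $\ell$ are joined.

\begin{lemma}[Parity]\label{parity}
Let $\beta_1<\beta_c$, $r\in\mathbb N$ and $\theta>0$. There are $\ell$, $h_0>0$ and $n_0$ with the following property. If $n\geq n_0$, $|A|\leq r$ and $G_{\beta_1,h_0}(A)>\theta$, then every $\ell$-cluster of $A$ has even cardinality.
\end{lemma}

The proof is in Appendix \ref{appA}. We use the lemma to show that the local magnetization has high degree as a function of the disorder.

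\begin{proposition}[Contraction]\label{contraction}
Let $\beta_0<\beta_c$ and $k\in\mathbb N$. There are $C$ and $h_1>0$ such that
\begin{equation}
M(\lambda\beta_0,\lambda h)\leq\lambda^{k/2}M(\beta_0,h)+Ch\qquad\text{for all }0<\lambda\leq1,\ 0<h\leq h_1 .
\end{equation}
\end{proposition}
\begin{proof}
Choose $\rho\in(0,1)$ with $\beta_1:=\beta_0/\rho^2<\beta_c$, and set $\theta=(1-\rho^2)^k/(2k+2)$. Take $\ell,h_0,n_0$ from Lemma \ref{parity} with $r=2k+1$, and put $h_1=\rho^2h_0$. Let $0<\beta\leq\beta_0$, $0<h\leq h_1$ and $n\geq n_0$.

Write $\av{\sigma_0}=F(Y)$ and expand it in the orthonormal Hermite polynomials of $Z$:
\[
F(Y)=\sum_\nu c_\nu\,\mathrm{He}_\nu(Z),\qquad\nu=(\nu_e)_e,\quad|\nu|=\sum_e\nu_e .
\]
We have $\partial_{Z_e}F=\sqrt{t_e}\,(\av{\sigma_0\sigma_e}-\av{\sigma_0}\av{\sigma_e})$. Hence \eqref{NI} gives
\begin{equation}\label{parseval}
\sum_\nu c_\nu^2=M_n,\qquad\sum_\nu|\nu|\,c_\nu^2=(\beta\partial_\beta+h\partial_h)M_n .
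\end{equation}
Let $A_\nu$ be the symmetric difference of $\{0\}$ and of the bonds with $\nu_e$ odd. Let $G'$ denote correlations at the strengths $t'=t/\rho^2$. We split the indices with $|\nu|\leq k$ into two classes.

\paragraph{Indices with $G'(A_\nu)\leq\theta$.}
With independent standard Gaussians $W_e$, define
\[
g(y):=\E\,F\Big(\big(\rho^2y_e+\sqrt{t_e(1-\rho^2)}\,W_e\big)_e\Big).
\]
Since $W$ is symmetric, $g$ has charge $\{0\}$. Its derivative $\partial^\nu g$ therefore has charge $A_\nu$. At $Y'_e=t'_e+\sqrt{t'_e}Z'_e$ the function $g$ is the Ornstein--Uhlenbeck smoothing of $F$:
\[
g(Y')=\sum_\nu\rho^{|\nu|}c_\nu\,\mathrm{He}_\nu(Z').
\]
The first point of Lemma \ref{basic}, at the strengths $t'$, gives
\[
\nu!\,\rho^{2|\nu|}c_\nu^2=(\E\,\partial_{Z'}^\nu g)^2\leq G'(A_\nu)\,\E(\partial_{Z'}^\nu g)^2 .
\]
Since $\binom ij\rho^{2(i-j)}(1-\rho^2)^j\leq1$, we also have
\[
\sum_{|\nu|=j}\frac{\E(\partial_{Z'}^\nu g)^2}{\nu!}=\sum_{\nu'}\binom{|\nu'|}j\rho^{2|\nu'|}c_{\nu'}^2\leq\frac{\rho^{2j}}{(1-\rho^2)^j}\,M_n .
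\]
Summing over $j\leq k$, this class contributes at most $\theta(k+1)(1-\rho^2)^{-k}M_n=M_n/2$ to $\sum c_\nu^2$.

\paragraph{Indices with $G'(A_\nu)>\theta$.}
By monotonicity and Lemma \ref{parity}, all $\ell$-clusters of $A_\nu$ are even. Consider the bonds in the support of $\nu$, together with an extra root placed at $0$. Join two of these objects when their distance is at most $\ell$, and let $V$ be the set of sites covered by the component of the root.

The set $A_\nu\cap V$ is a union of $\ell$-clusters of $A_\nu$, so it is even. It would be odd if all bonds of the component were pairs. Hence the support of $\nu$ contains a \emph{chain} $\gamma=(e_1,\dots,e_j,\{y\})$ with $0\leq j<k$. Here the $e_i$ are distinct pairs, the first bond is within distance $\ell$ of $0$, and each further bond is within distance $\ell$ of the preceding one.

For a given chain,
\[
\sum_{\nu:\ \nu_e\geq1\ \forall e\in\gamma}c_\nu^2\leq\E\Big(\Big(\prod_{e\in\gamma}\partial_{Z_e}\Big)F\Big)^2\leq C_k\prod_{e\in\gamma}t_e .
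\]
The last inequality holds because the corresponding derivative in $Y$ is a joint cumulant of at most $k+1$ variables of modulus one. A ball of radius $\ell$ has at most $V_\ell=(2\ell+1)^d$ sites, so
\[
\sum_\gamma\prod_{e\in\gamma}t_e\leq h\sum_{j<k}(2V_\ell)^{j+1}(\beta_0|J|)^j .
\]
This class therefore contributes at most $C'h$, with $C'$ independent of $n$, $\beta$ and $h$.

\paragraph{Integration.}
The two estimates and \eqref{parseval} give $(\beta\partial_\beta+h\partial_h)M_n\geq k(M_n/2-C'h)$. Consequently the function
\[
\lambda\longmapsto\lambda^{-k/2}\big[M_n(\lambda\beta_0,\lambda h)-2C'h\big]
\]
is non-decreasing on $(0,1]$. Compare it with its value at $1$ and let $n\to\infty$.
\end{proof}

To pass from the magnetization to the overlap we need two classical inequalities. Let $T_\rho g(z)=\E g(\rho z+\sqrt{1-\rho^2}\,W)$ be the Ornstein--Uhlenbeck operator for a standard Gaussian measure in any dimension. For $g>0$ and $0<s<1$, the theorems of Nelson \cite{Nelson} and Borell \cite{Borell} state respectively that
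\begin{equation}\label{hyper}
\|T_{\sqrt s}\,g\|_2\leq\|g\|_{1+s},\qquad \E\log T_{\sqrt{1-s}}\,g\geq\frac1s\log\E g^s .
\end{equation}

\begin{proposition}[Overlap tails]\label{tails}
For $B\subset\Lambda_n$, $\lambda>0$ and $0<s<1$,
\begin{equation}
\log\E\av{e^{\lambda Q_B}}_{\beta,0}\leq\frac{\lambda|B|}{1-s}\;M_n\Big(\frac\beta{1-s},\frac{2\lambda}{s(1-s)}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Put $h=2\lambda/s$ and add a field $y=(y_x)_{x\in B}$ of strength $h$ on $B$ only. Let $Y$ denote the pair couplings and $\av\cdot$ their zero field Gibbs measure. In the planted picture, the density of $y$ given $Y$ with respect to $\mathcal N(0,h\,\mathrm{Id})$ is
\[
\mathcal L(Y,y)=\av{e^{y\cdot\sigma-h|B|/2}},
\]
a function of empty charge. Let $\rho^2=1-s$. Primes refer to the same objects with all strengths divided by $\rho^2$. Define
\[
\tilde{\mathcal L}(Y',y'):=\E_{W,\tilde W}\,\mathcal L\big(\rho^2Y'+\sqrt{st}\,W,\ \rho^2y'+\sqrt{sh}\,\tilde W\big).
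\]
This function also has empty charge, and it has two further properties.

First, if $y'\sim\mathcal N(0,h'\mathrm{Id})$, the second argument has law $\mathcal N(0,h\,\mathrm{Id})$. So $\tilde{\mathcal L}(Y',\cdot)$ is a probability density for every $Y'$. Positivity of the relative entropy, \eqref{NI} and monotonicity give
\[
\E\log\tilde{\mathcal L}\leq\E\log\mathcal L'\leq\tfrac12h'|B|\,M_n(\beta',h').
\]
Second, when $\sigma^*\equiv1$ and both functions are written in terms of the underlying standard Gaussians, $\tilde{\mathcal L}=T_\rho\mathcal L$. Borell's inequality then gives
\begin{equation}\label{renyi}
\log\E\mathcal L^s\leq\tfrac s2h'|B|\,M_n(\beta',h').
\end{equation}

Let $\E_0$ integrate $y\sim\mathcal N(0,h\,\mathrm{Id})$ at fixed $Y$, so that $\E\mathcal L^s=\E\,\E_0\mathcal L^{1+s}$. Smoothing in $y$ alone, a Gaussian computation gives $\E_0(T_{\sqrt s}\mathcal L)^2=\av{e^{shQ_B}}$. By the inequalities of Nelson and Jensen,
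\[
\E_0\mathcal L^{1+s}\geq\av{e^{2\lambda Q_B}}^{(1+s)/2}\geq\av{e^{\lambda Q_B}}^{1+s}\geq\av{e^{\lambda Q_B}} .
\]
The last step uses $\av{e^{\lambda Q_B}}\geq e^{\lambda\av{Q_B}}\geq1$. Take expectations and apply \eqref{renyi}.
\end{proof}

\section{The phase transition}\label{sec4}
From now on, correlations and overlaps are taken at $h=0$. The law of $Q_B$ is then symmetric. We start with what holds on both lattices.

\begin{theorem}[Strict infrared bound]\label{infrared}
On $\mathbb H$ and on $\mathbb Z^d$ we have $1/|J|\leq\beta_c<\infty$, and the following hold.
\begin{enumerate}
\item If $\beta<\beta_c$, then $M(\beta,h)=o(h^\kappa)$ as $h\downarrow0$. Moreover there are $\delta_k\to0$ such that
\begin{equation}\label{subgauss}
\limsup_{n\to\infty}\E\av{Q_{B_k}^{2p}}\leq(2p-1)!!\,\big(\delta_kN_k^{1+a}\big)^p\qquad\text{for all }p\geq1 .
\end{equation}
In particular $\limsup_n\sum_{\|x\|\leq R}G(0,x)=o(R^\alpha)$ as $R\to\infty$.
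\item If $\beta>\beta'>\beta_c$, then $\limsup_n\E\av{Q_{B_k}^2}\geq m(\beta')^2N_k^2>0$ for every $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{2.} With the notation of Proposition \ref{isotherm}, $S=\mathbf m\mathbf m^T+\Gamma$ with $\Gamma$ positive semi-definite, so $\|S\|_{HS}\geq|\mathbf m|^2$. Hence $\sum_{x,y\in B_k}G_{\beta',h}(x,y)\geq N_k^2M_n(\beta',h)^2$. Integrating \eqref{AKN} over $[\beta',\beta]$ and using monotonicity and $f_n\leq h/2$, we get
\[
\E\av{Q_{B_k}^2}_{\beta,0}\geq N_k^2M_n(\beta',h)^2-\frac{2N_k^{2+a}\,h}{c_J(\beta-\beta')} .
\]
Let $n\to\infty$ and then $h\downarrow0$.

By \cite{ABx,PW}, $G(x,y)$ is at most the probability that $x$ and $y$ are connected when each pair $e$ is open independently with probability $\varphi(t_e)\leq t_e$. Thus $\sum_yG(0,y)\leq(1-\beta|J|)^{-1}$ for $\beta<1/|J|$. This excludes long-range order, so $\beta_c\geq1/|J|$. Finiteness of $\beta_c$ is part of Proposition \ref{isotherm}.

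\emph{1.} Take $\beta<\beta_0<\beta_c$ and $\lambda=\beta/\beta_0$. Since $\kappa<1$, Propositions \ref{isotherm} and \ref{contraction} give
\[
\limsup_{h\downarrow0}h^{-\kappa}M(\beta,h)\leq C(\beta_0)\,\lambda^{k/2-\kappa}
\]
for every $k$. So the limit is zero.

Choose $s$ with $\beta/(1-s)<\beta_c$, and put $\Psi(\lambda)=\limsup_n\log\E\av{e^{\lambda Q_{B_k}}}$. Apply the estimate just proved at $\beta/(1-s)$ and use Proposition \ref{tails}. For each $\eta>0$ we find $\lambda_\eta>0$, independent of $k$, such that
\[
\Psi(\lambda)\leq\eta N_k\lambda^{1+\kappa}\qquad(\lambda\leq\lambda_\eta).
\]
Set $\lambda_0=(\eta N_k)^{-1/(1+\kappa)}$, so that $\lambda_0^{-2}=(\eta N_k)^{1+a}$. Then $\Psi(\lambda)\leq(\lambda/\lambda_0)^2$ for $\lambda_0\leq\lambda\leq\lambda_\eta$. If $k$ is large, the same bound holds for $\lambda\geq\lambda_\eta$, because $\Psi(\lambda)\leq\lambda N_k\leq\lambda^2N_k/\lambda_\eta$.

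All moments of $Q_{B_k}$ are non-negative. Taking $\lambda=\sqrt p\,\lambda_0$ and using $(2p)!\leq(2p)^p(2p-1)!!$,
\[
\limsup_n\E\av{Q_{B_k}^{2p}}\leq(2p)!\,\lambda^{-2p}e^p\leq(2p-1)!!\,\big(2e(\eta N_k)^{1+a}\big)^p .
\]
Since $\eta$ is arbitrary, \eqref{subgauss} follows. The last claim is the case $p=1$, because
$\E\av{Q_{B_k}^2}\geq2^{-d}N_k\sum_{\|x\|\leq L^k/2}G(0,x)$.
\end{proof}

We now restrict to $\mathbb H$. There $M_n$ and $G(x,y)$ increase with $n$, and we write $G_\infty(x,y)$ for the limit of the latter. Let $Q_k$ be the total overlap of the system on $\Lambda_k$. Define
\begin{equation}
\chi_k:=\frac{\E\av{Q_k^2}}{N_k},\qquad\chi(\beta):=\lim_{k\to\infty}\chi_k=\sum_{x\in\mathbb H}G_\infty(0,x).
\end{equation}
We also introduce the sub-Gaussian constant
\begin{equation}
K_k:=\min\big\{K:\ \E\av{Q_k^{2p}}\leq(2p-1)!!\,(KN_k)^p\ \text{ for all }p\geq1\big\}\ \geq\ \chi_k ,
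\end{equation}
and set $\varepsilon_k:=\beta C_JN_{k+1}^{-a}$.

\begin{lemma}[Finite-size criterion]\label{criterion}
Suppose that $K_k\sum_{j\geq k}\varepsilon_j\leq1/6$ for some $k$. Then $K_j\leq2K_k$ for all $j\geq k$. Moreover, let $\tilde Q_j$ be the sum of $b$ independent copies of $Q_j$. For each $p\geq1$ there is $C_p$ such that
\begin{equation}\label{step}
0\leq\E\av{Q_{j+1}^{2p}}-\E\av{\tilde Q_j^{2p}}\leq C_p\,\varepsilon_j\,N_{j+1}^p\qquad(j\geq k).
\end{equation}
\end{lemma}
\begin{proof}
The volume $\Lambda_{j+1}$ consists of $b$ copies of $\Lambda_j$. Pairs joining different copies have strength at most $T=\varepsilon_j/N_{j+1}$. Start from $b$ independent copies and add a strength $t$ to every pair of $\Lambda_{j+1}$. Let $w_p(t)$ be the moment of order $2p$ of the total overlap. By monotonicity,
\[
\E\av{\tilde Q_j^{2p}}=w_p(0)\leq\E\av{Q_{j+1}^{2p}}\leq w_p(T).
\]

Write $Q^{il}$ for the overlap of the replicas $i$ and $l$. Expand the square in the last formula of \eqref{NI}, and use $\sum_{\{x,y\}}\sigma^i_x\sigma^i_y\sigma^l_x\sigma^l_y=((Q^{il})^2-N_{j+1})/2$. This gives
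\[
w_p'=\tfrac12\,\E\big\langle(Q^{12})^{2p}\big[(Q^{12})^2-2(Q^{13})^2+(Q^{34})^2\big]\big\rangle\leq w_{p+1},
\]
where we dropped the negative term and applied H\"older's inequality to the last one. The overlap is bounded, so iterating gives $w_p(t)\leq\sum_{i\geq0}t^iw_{p+i}(0)/i!$.

The $b$ summands of $\tilde Q_j$ are independent and symmetric. Hence $w_p(0)\leq\E\xi^{2p}$ for a centered Gaussian $\xi$ of variance $K_jN_{j+1}$. Provided that $2\varepsilon_jK_j<1$, we obtain
\begin{equation}\label{wp}
w_p(T)\leq\E\,\xi^{2p}e^{T\xi^2}=(2p-1)!!\,(K_jN_{j+1})^p\,(1-2\varepsilon_jK_j)^{-p-1/2}.
\end{equation}
Since $p+\frac12\leq\frac32p$, this implies
\begin{equation}
\frac1{K_{j+1}}\geq\frac{(1-2\varepsilon_jK_j)^{3/2}}{K_j}\geq\frac1{K_j}-3\varepsilon_j .
\end{equation}
By induction $1/K_j\geq1/(2K_k)$ for all $j\geq k$, and $2\varepsilon_jK_j\leq2/3$ at every step. Finally $w_p(T)-w_p(0)\leq Tw_{p+1}(T)$, so \eqref{step} follows from \eqref{wp}.
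\end{proof}

\begin{theorem}[Sharpness]\label{main}
On the hierarchical lattice, for all $d\geq1$, $L\geq2$ and $0<\alpha<d$, the following hold.
\begin{enumerate}
\item If $0<\beta<\beta_c$, then $\chi(\beta)<\infty$. There are $c,C>0$, depending on $\beta$, such that for all $x\neq0$ and $h>0$
\begin{equation}
c\,\|x\|^{-d-\alpha}\leq G_\infty(0,x)\leq C\,\|x\|^{-d-\alpha},\qquad M(\beta,h)\leq Ch .
\end{equation}
Under $\E\av\cdot$, the rescaled overlap $Q_k/\sqrt{N_k}$ converges to $\mathcal N(0,\chi(\beta))$ in law and in moments.
\item If $\beta>\beta_c$, then $m(\beta)>0$, there is long-range order at zero field, and $\chi(\beta)=\infty$.
\item If $\beta=\beta_c$, then $K_k\geq c\,N_k^a$ for some $c>0$ and all $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1.} By monotonicity and \eqref{subgauss}, $K_k\leq\delta_kN_k^a$ with $\delta_k\to0$. On the other hand $\sum_{j\geq k}\varepsilon_j$ is a constant multiple of $N_k^{-a}$. The hypothesis of Lemma \ref{criterion} therefore holds for large $k$. Hence $K:=\sup_kK_k<\infty$ and $\chi(\beta)\leq K$.

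For $p=1$, \eqref{step} reads $0\leq\chi_{j+1}-\chi_j\leq C_1\varepsilon_j$. Thus, for large $j$,
\[
\sum_{x\notin B_j}G_\infty(0,x)\leq\chi(\beta)-\chi_j\leq CN_j^{-a}.
\]
The isometries of $\mathbb H$ fixing $0$ act transitively on the $N_{j+1}-N_j$ points of norm $L^{j+1}$. This gives the upper bound on $G_\infty$. The lower bound is $G_\infty(0,x)\geq\varphi(\beta J(x))$, from Lemma \ref{basic}.

Take $B=\Lambda_n$ in the definition of $\mathcal L$ in Proposition \ref{tails}. By Jensen's inequality,
\[
N_nf_n(\beta,h)=\E\log\mathcal L\leq\log\E\mathcal L=\log\E\av{e^{hQ_n}}\leq KN_nh^2/2 .
\]
By \eqref{df} we get $M_n(\beta,h)\leq2f_n(\beta,2h)/h\leq4Kh$.

Let $z_q(j)$ be the cumulant of order $q$ of $Q_j/\sqrt{N_j}$. Cumulants are polynomials in the moments, which are bounded uniformly in $j$. So \eqref{step} gives
\[
z_q(j+1)=b^{1-q/2}z_q(j)+O(\varepsilon_j).
\]
It follows that $z_q(j)\to0$ for $q\geq3$, while $z_1(j)=0$ and $z_2(j)\to\chi(\beta)$. This is the central limit theorem.

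\emph{2.} This follows from the definition of $\beta_c$ and the second part of Theorem \ref{infrared}.

\emph{3.} The overlap is bounded and $K_k\geq1$. So at fixed $k$ only finitely many $p$ matter in the definition of $K_k$, and $K_k$ is continuous in $\beta$. If $K_k\sum_{j\geq k}\varepsilon_j<1/6$ held at $\beta_c$ for some $k$, it would also hold at some $\beta>\beta_c$. Lemma \ref{criterion} would then give $\chi(\beta)<\infty$, contradicting the second point.
\end{proof}

\begin{remark}
By \eqref{NI} the total magnetization $\sum_{x\in\Lambda_k}\sigma_x$ has the same moments as $Q_k$, so it obeys the same central limit theorem. Likewise $\chi$ is both the ferromagnetic and the spin-glass susceptibility. The third point shows that the exponent in \eqref{subgauss} is the right one at $\beta_c$: there the estimate fails on every large scale.
\end{remark}

\section{Perspectives and conclusions}
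The planted picture identifies our model with $\mathbb Z_2$ synchronization, where the signal-to-noise ratio of each observation decays with the distance. For this problem Theorem \ref{main} says that there is a single threshold. Above it, an arbitrarily weak side channel suffices to recover the signal with non-vanishing overlap. Below it, the total squared correlation between one spin and all the others is finite. Moreover, the best estimate of a distant product $\sigma^*_x\sigma^*_y$ beats the direct observation of that pair by at most a constant factor in squared correlation.

On $\mathbb Z^d$ the only missing step is Lemma \ref{criterion}. Joining Euclidean boxes adds short bonds along their common faces, and these are not a weak mean field perturbation. Theorem \ref{infrared} would supply the input of a criterion at the scale $R^\alpha$, but we have not proved one. Sharpness therefore remains open here for the Euclidean models, including the chain of \cite{KAS}.

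We have also not shown that $m(\beta_c)=0$, and we have no useful bound on the rate at which $\chi$ grows as $\beta\uparrow\beta_c$. The mean field exponents computed in \cite{ACCM}, namely $m\asymp\beta-\beta_c$ and $M(\beta_c,h)\asymp\sqrt h$, are expected to persist for $\alpha<d/3$. Proving this appears to require control of the overlap beyond its Gaussian fluctuations.

\appendix
\numberwithin{equation}{section}
\section{Appendix: Proof of the Parity Lemma}\label{appA}
\begin{proof}[Proof of Lemma \ref{parity}]
Fix $\beta_2\in(\beta_1,\beta_c)$. We first treat an isolated point and then reduce the general case to it.

\paragraph{An isolated point.}
We claim that for every $\eta>0$ there are $R$, $h>0$ and $n_0$ such that
\begin{equation}\label{isolated}
G_{\beta_2,h}(\{x\}\cup A')\leq\eta\qquad\text{whenever }\mathrm{dist}(x,A')>R\text{ and }n\geq n_0 .
\end{equation}
The set $A'$ may be empty.

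Work in the planted picture, and recall that revealing spins can only increase the mean square of a conditional expectation. Let $U_j$ be the mean square of the conditional expectation of $\sigma^*_x$, given the couplings and all spins at distance greater than $L^j$ from $x$. It does not depend on $x$, and it bounds the left side of \eqref{isolated} when $R=L^j$.

Reveal instead all spins outside $B_j$. What remains is a system of the form \eqref{H} on $B_j$, with field strengths $h+\beta_2\sum_{y\notin B_j}J(x-y)$. We call it wired, and we call free the system on $B_j$ with field strength $h$. Since $B_j$ has diameter at most $L^j$, every site of the wired system has magnetization at least $U_j$. By \eqref{kernel} there are $\gamma_j\to0$, independent of $n$, with
\[
\sum_{x\in B_j}\sum_{y\notin B_j}J(x-y)\leq\gamma_jN_j .
\]
Let $P^w(h)$ and $P^f(h)$ be the pressures of the two systems. From \eqref{NI} we have $0\leq P^w-P^f\leq\beta_2\gamma_jN_j$. Moreover the magnetizations of the free system are at most $M_n$. Therefore
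\begin{align*}
\frac{hN_j}2(1+U_j)\leq P^w(2h)-P^w(h)&\leq P^f(2h)-P^f(h)+\beta_2\gamma_jN_j\\
&\leq\frac{hN_j}2\big(1+M_n(\beta_2,2h)\big)+\beta_2\gamma_jN_j ,
\end{align*}
that is,
\begin{equation}
U_j\leq M_n(\beta_2,2h)+2\beta_2\gamma_j/h .
\end{equation}
Since $m(\beta_2)=0$, we obtain \eqref{isolated} by choosing first $h$ small, then $j$ large, then $n_0$ large. By monotonicity it remains true for smaller fields.

\paragraph{The general case.}
Put $\ell_0=1$. Given $\ell_i$, set
\[
\varphi_i:=\varphi\big((\beta_2-\beta_1)\,c_J\,(r\ell_i)^{-d-\alpha}\big),
\]
and let $\ell_{i+1}\geq\ell_i$ be a radius for which \eqref{isolated} holds with $\eta=\theta\varphi_i^r$. Take $\ell=\ell_r$. Let $h_0$ be the smallest field and $n_0$ the largest index required in these $r$ steps.

Suppose that $|A|\leq r$ and that $A$ has an odd $\ell$-cluster. The number of $\ell_i$-clusters of $A$ lies between $1$ and $r$ and does not increase with $i$. So for some $i<r$ the $\ell_i$-clusters and the $\ell_{i+1}$-clusters coincide. One of them, say $D$, is odd. Its diameter is at most $r\ell_i$ and its distance from $A\setminus D$ exceeds $\ell_{i+1}$.

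Choose $x\in D$ and split $D\setminus\{x\}$ into disjoint pairs. Passing from $\beta_1$ to $\beta_2$ adds at least $(\beta_2-\beta_1)c_J(r\ell_i)^{-d-\alpha}$ to the strength of each pair. We apply the third point of Lemma \ref{basic} to each of them, and then \eqref{isolated}:
\[
\varphi_i^r\,G_{\beta_1,h_0}(A)\leq G_{\beta_2,h_0}\big(\{x\}\cup(A\setminus D)\big)\leq\theta\varphi_i^r .
\]
Hence $G_{\beta_1,h_0}(A)\leq\theta$.
\end{proof}

\end{document}
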